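# Sharp Moser inequalities for the Leray potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the best exponent in the Leray–Trudinger inequality in dimension $n\ge2$ is $(n-1)(2|S^{n-1}|)^{1/(n-1)}$. The inequality holds at this exponent and has an extremal. The same is true at every level of the logarithmic series. For subcritical multiples of the Leray potential we also find the best exponent and prove that extremals exist. No symmetry of the functions or monotonicity of the potential is assumed. These results strengthen, and in part correct, the main theorems of Chen, Du and Zhou.

## 1. Introduction

Let $B\subset\mathbb R^n$, $n\ge2$, be the unit ball, $S=\partial B$ and $\omega=|S|$. Put
$$n'=\frac n{n-1},\qquad \gamma=\frac{n-1}n,\qquad t=\ln\frac1{|x|},\qquad \mathcal L(x)=\frac1{|x|^nt^n},$$
$$Q_V(u)=\int_B\big(|\nabla u|^n-V|u|^n\big)\,dx .$$
Leray's inequality says that $Q_V\ge0$ for $V=\gamma^n\mathcal L$.

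Let $\Omega\subset B$ be a domain containing $0$. Call $u\in C_c^\infty(\Omega\setminus\{0\})$ *admissible* if $Q_V(u)\le1$. Let $\mathcal K_V(\Omega)$ be the $L^1$-closure of the admissible functions, and write $\mathcal K_V=\mathcal K_V(B)$. All our potentials satisfy $0\le V\le C\mathcal L$. So $Q_V$ is continuous on $W_0^{1,n}$, and $\mathcal K_V(\Omega)$ contains every $u\in W^{1,n}_0(\Omega)$ with $Q_V(u)\le1$. By Fatou's lemma, upper bounds need only be proved for admissible functions.

Define $\ell_0=1+t$, $\ell_{j+1}=1+\ln\ell_j$, $W_0=1$ and $W_k=\ell_1\cdots\ell_k$. In the usual notation, $\ell_j=1/X_{j+1}$. For $k\geq1$ let
$$V_k=\frac1{|x|^n\ell_0^n}\Big(\gamma^n+\frac{\gamma^{n-1}}2\sum_{i=1}^{k-1}W_i^{-2}\Big).$$
Then $Q_{V_1}$ is the standard Leray difference, and the $V_k$ are the partial sums of the logarithmic series of [BFT].

### Known results

Moser's exponent for $V=0$ is $\alpha_n=n\omega^{1/(n-1)}$ [M]. For $n=2$ it persists for certain potentials that are less singular than $\mathcal L$ at the origin [WY, T].

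Chen, Du and Zhou [CDZ] consider $n=2$ and radial $V\le\lambda\mathcal L$. They assume that either $u$ is radial or $V$ is decreasing. For $0<\lambda<1/4$, their Theorem 1.7 gives the exponent $4\pi\sqrt{1-4\lambda}$. For $\lambda=1/4$, their Theorem 1.9 asserts a uniform bound for $\int e^{\alpha|u|^p}$ when $p<1$.

The best critical result is due to di Blasio, Pisante and Psaradakis [DPP1], following [PS, MT]:
$$\sup_{u\in\mathcal K_{V_1}(\Omega)}\int_\Omega\exp\big(\alpha|u|^{n'}\ell_1^{-1/(n-1)}\big)dx<\infty\quad\text{for some }\alpha=\alpha(n)>0. \tag{1.1}$$
The power of $\ell_1$ is optimal. An anisotropic version, also with an unspecified constant, is in [DPP2]. Higher levels of the series are treated in [SYZ] and, as reported in [DPP2], in optimal form by Wang and Sun (2026), whose paper I have not seen.

Adimurthi, Ghosh and Mallick [AGM] state that the sharp form of (1.1) is open. For $n=2$, their results give the exponent $4\pi$ in (1.1), with an extremal, among *radial* functions. For $n=2$ and $V=\lambda\mathcal L$ with $\lambda<1/4$, a ground state substitution in their results gives the sharp radial inequality, and the range $\alpha\le4\pi(1-4\lambda)$ for general functions.

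### New results

Set
$$\alpha_*=(n-1)(2\omega)^{1/(n-1)}=n(2\gamma^{n-1}\omega)^{1/(n-1)} .$$
Then $\alpha_*=4\pi$ for $n=2$, and $\alpha_*<\alpha_n$ for $n\ge3$.

**Theorem 1 (sharp Leray–Trudinger inequality).** Let $n\ge2$, $k\ge1$ and $\alpha>0$. Then
$$\sup_{u\in\mathcal K_{V_k}(\Omega)}\int_\Omega\exp\big(\alpha|u|^{n'}W_k^{-1/(n-1)}\big)\,dx<\infty\iff\alpha\le\alpha_* .$$
The supremum is attained whenever it is finite.

The case $k=1$ settles the question in [AGM]. The next theorem covers every potential below the critical one.

**Theorem 2.** Let $V$ be measurable, with $0\le V\le\gamma^n\mathcal L$.

(a) If $V=\gamma^n\mathcal L$ a.e., there are radial $u_j\in C_c^\infty(B\setminus\{0\})$ with $Q_V(u_j)\to0$ and $u_j\to t^\gamma$ locally uniformly in $B\setminus\{0\}$. In particular, $\mathcal K_V$ is unbounded in $L^1$.

(b) In every other case there is $b=b(V)>0$ such that
$$\sup_{\mathcal K_V}\int_B\exp\frac{\alpha_*|u|^{n'}}{(b+\ell_1)^{1/(n-1)}}\,dx<\infty,\qquad 
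\sup_{\mathcal K_V}\int_B\exp\frac{\alpha_*|u|^{n'}}{[\ln(e+|u|^{n'})]^{1/(n-1)}}\,dx<\infty .$$

(c) If also $V\ge(1-Ct^{-\epsilon})\gamma^n\mathcal L$ near $0$ for some $\epsilon>0$, then $\alpha_*$ cannot be increased in either inequality.

In the plane, the growth $e^{\alpha|u|^p}$, $p<1$, of [CDZ] thus improves to the sharp growth $\exp\big(4\pi u^2/\ln(e+u^2)\big)$.

For $0<\lambda<\gamma^n$, let $0<\beta_-<\gamma<\beta_+<1$ be the positive roots of $(n-1)\beta^{n-1}(1-\beta)=\lambda$. Put
$$\kappa=\beta_+^{n-1}-\beta_-^{n-1},\qquad \alpha(\lambda)=n(\omega\kappa)^{1/(n-1)}.$$
For $n=2$ this is $4\pi\sqrt{1-4\lambda}$.

**Theorem 3.** Let $0<\lambda<\gamma^n$ and let $V$ be measurable, with $0\le V\le\lambda\mathcal L$. Then
$$\sup_{\mathcal K_V}\int_Be^{\alpha(\lambda)|u|^{n'}}dx<\infty .$$
The exponent is sharp if $V/\mathcal L\to\lambda$ at $0$. For $V=\lambda\mathcal L$, the supremum is attained in $W_0^{1,n}(B)$.

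**Theorem 4 (remainder terms).** Let $V$ be as in Theorem 2(b). There is $c>0$ such that, for all $u\in W_0^{1,n}(B)$ and $q\ge n$,
$$Q_V(u)\ge c\int_B\frac{|u|^n\,dx}{|x|^nt^n(1+|\ln t|)^2},\qquad 
Q_V(u)\ge\frac c{q^{n-1}}\Big(\int_B\frac{|u|^q\,dx}{|x|^n\ell_0^{1+\gamma q}\ell_1^{1+q/n}}\Big)^{n/q}.$$
The order $q^{1-n}$ is optimal.

Taking $n=2$ and $V=\frac14\mathcal L\,\mathbf 1_{\{|x|<1/e\}}$ gives [CDZ, Theorem 1.1(iii)], now with the optimal dependence on $q$.

**Corrections to [CDZ].** Theorem 2(a) is the known criticality of the Leray operator. We include it because it shows that Theorem 1.1(i),(ii) of [CDZ] are false as stated, as is their Theorem 1.9(i) for the full Leray potential. Theorems 4 and 2(b) are valid replacements.

Theorem 2(b) also shows that their Theorem 1.9(iii) fails for $1\le p<2$, for example for the potential $V_1$. In their proof, $u=t^{1/2}v$ is used as if $|u|^p=t^p|v|^p$. No result of [CDZ] is used below.

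**Method.** As in [DPP1], we split a function into a spherical mean and an oscillation. The new point is to do this on each annulus separately. A two-sided Picone identity lets the mean, with its sharp constant, and the oscillation share one unit of energy. The oscillation then needs only a non-sharp estimate.

## 2. Tools

We use two classical results.

* **Moser's inequality** [M]. If $G\subset\mathbb R^n$ is a bounded domain, $w\in W_0^{1,n}(G)$ and $\|\nabla w\|_n\le1$, then $\int_Ge^{\alpha_n|w|^{n'}}dx\le C_n|G|$.
* **Trudinger's inequality** [Tr]. On a fixed compact $n$-manifold with smooth boundary, $\|f\|_{W^{1,n}}\le1$ implies $\int e^{c|f|^{n'}}\le C$. Such a bound implies $\|f\|_q\le Cq^\gamma$ for $q\geq1$.

We work on the cylinder $Z=(0,\infty)\times S$, with $x=e^{-t}\theta$. Write $dm=dt\,d\theta$ and $Du=(u_t,\nabla_\theta u)$, and let $\mathbf e$ be the unit vector in the $t$ direction. With $P=|x|^nV$,
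$$dx=e^{-nt}dm,\qquad Q_V(u)=\int_Z(|Du|^n-P|u|^n)\,dm .$$
Integrals over subsets of $Z$ are with respect to $dm$ unless stated otherwise. Put $Z_T=(T,T+1)\times S$ and $N(t)=\int_S|u(t,\theta)|^nd\theta$. In this section $u$ is Lipschitz with compact support in $Z$.

### A two-sided Picone identity

This is a form of the vector field method used in [BFT]. For a positive $C^1$ function $y(t)$, put $p=y^{1/(n-1)}$ and
$$R_y=|Du|^n-y\,\partial_t|u|^n+(n-1)y^{n'}|u|^n,\qquad P_y=-y'-(n-1)y^{n'} .$$
Let $\xi=pu\,\mathbf e$ and $\eta=Du-\xi$. Then $R_y=|\xi+\eta|^n-|\xi|^n-n|\xi|^{n-2}\xi\cdot\eta$. Taylor's formula gives the standard estimate
$$R_y\asymp|\eta|^2(|\xi|+|\eta|)^{n-2}, \tag{2.1}$$
with constants depending only on $n$. If $\phi>0$, $\phi'=p\phi$ and $u=\phi v$, then $\eta=\phi Dv$. By Young's inequality, for $\delta>0$,
$$R_y\ge(1-\delta)|Du|^n-C_\delta\, y^{n'}|u|^n. \tag{2.2}$$
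Integration by parts gives
$$\int_{t_1<t<t_2}(|Du|^n-P_y|u|^n)=\int_{t_1<t<t_2}R_y+\big[yN\big]_{t_1}^{t_2}. \tag{2.3}$$
Use a function $y_+$ on $(0,T)$ and a function $y_-$ on $(T,\infty)$. With $R_\pm=R_{y_\pm}$,
$$\begin{aligned}Q_V(u)={}&(y_+-y_-)(T)N(T)+\int_{t<T}R_++\int_{t>T}R_-\\&+\int_{t<T}(P_{y_+}-P)|u|^n+\int_{t>T}(P_{y_-}-P)|u|^n .\end{aligned} \tag{2.4}$$

**Lemma 5.** Let $\rho=t$ or $\rho=1+t$, let $s=\ln\rho$, and denote $d/ds$ by a dot. If $y=(\gamma/\rho)^{n-1}(1+z(s))$ with $z\ge0$, then
$$0\le\rho^nP_y-\Big[\gamma^n-\gamma^{n-1}\big(\dot z+\tfrac12z^2\big)\Big]\le Cz^3 .$$

*Proof.* Differentiation gives
$$\rho^nP_y=\gamma^{n-1}\big[(n-1)(1+z)-\dot z-(n-1)\gamma(1+z)^{n'}\big].$$
Since $1<n'\le2$, we have $0\le1+n'z+\frac{n'}{2(n-1)}z^2-(1+z)^{n'}\le Cz^3$. Substitute this, using $\gamma n'=1$ and $(n-1)(1-\gamma)=\gamma$. ∎

### The estimate on one annulus

**Lemma 6.** Let $T\ge1$, $A>0$, and suppose $p\le K/T$ on $[T,T+1]$. Put $E=\int_{Z_T}R_y$ and assume
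$$\frac{N(T)}{\omega A^n}+E\le1 .$$
Then there is $f\ge0$ with $\int_{Z_T}e^{cf^{n'}}\le C$ such that, on $Z_T$,
$$|u|\le e^{K/T}\big((1-E)^{1/n}A+E^{1/n}f\big)\le e^{K/T}\big(A^{n'}+f^{n'}\big)^{1/n'} .$$
The constants $c,C>0$ depend only on $n$.

*Proof.* Let $\phi(t)=\exp\int_T^tp$ and $v=u/\phi$. Then $1\le\phi\le e^{K/T}$, and (2.1) gives $\int_{Z_T}|Dv|^n\le CE$.

Let $a$ be the mean of $v(T,\cdot)=u(T,\cdot)$ over $S$. By Jensen's inequality, $|a|\le(1-E)^{1/n}A$. The Poincaré and trace inequalities give $\|v-a\|_{W^{1,n}(Z_T)}\le CE^{1/n}$.

Take $f=E^{-1/n}|v-a|$, or $f=0$ if $E=0$, and apply Trudinger's inequality. The constants are uniform because all $Z_T$ are isometric. The last inequality in the statement is Hölder's inequality in $\mathbb R^2$. ∎

## 3. Proof of Theorem 1

Take $\rho=\ell_0$ in Lemma 5. Then $\dot\ell_j=1/W_{j-1}$ and $\dot W_j/W_j=\sum_{i=1}^j1/W_i$ for $j\geq1$. Define
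$$z_-=\sum_{i=1}^{k-1}\frac1{W_i},\qquad d=\frac2{W_{k-1}(\ell_k-1)},\qquad z_+=z_-+d .$$
We have $-\dot z_-=\sum_{1\le j\le i<k}(W_iW_j)^{-1}$ and $\dot d=-d(z_-+d/2)$. Hence
$$-\big(\dot z_\pm+\tfrac12z_\pm^2\big)=\tfrac12\sum_{i=1}^{k-1}W_i^{-2}.$$
For the corresponding $y_\pm$ and $P=|x|^nV_k$, Lemma 5 gives
$$0\le P_{y_\pm}-P\le C\ell_0^{-n}z_\pm^3. \tag{3.1}$$

Let $u$ be admissible. By (2.3) and (2.4), for every $T>0$,
$$\int_ZR_-\le1,\qquad\frac{N(T)}{\omega A(T)^n}+\int_{t>T}R_-\le1,\qquad\text{where } A^n=\frac{\ell_0^{n-1}W_k\,(1-1/\ell_k)}{2\gamma^{n-1}\omega}. \tag{3.2}$$
Steps 1–3 show that the functions
$$\mathcal E_u=\exp\big(\alpha_*|u|^{n'}W_k^{-1/(n-1)}\big),\qquad u\text{ admissible},$$
are uniformly integrable on $B$.

**Step 1: near the origin.** By the definition of $\alpha_*$,
$$\alpha_*A^{n'}W_k^{-1/(n-1)}=n\ell_0(1-1/\ell_k)^{1/(n-1)}\le n\ell_0-n'\ell_0/\ell_k .$$
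Apply Lemma 6 with $y=y_-$, $K=k$ and $A=A(T)$. Since $W_k$ increases with $t$, on $Z_T$ we get
$$\ln\mathcal E_u\le nT-\frac{n'T}{\ell_k(T)}+C+CW_k(T)^{-1/(n-1)}f^{n'} .$$
The coefficient of $f^{n'}$ tends to $0$ as $T\to\infty$. So there is $T_1$, independent of $u$, such that
$$\int_{T<t<T+1}\mathcal E_u\,dx\le Ce^{-n'T/\ell_k(T)}\qquad(T\ge T_1). \tag{3.3}$$
The right side is summable over integers $T$.

**Step 2: away from the origin.** Fix $T$. We claim that
$$\sup_u\int_{t<T}e^{\alpha|u|^{n'}}dx<\infty\qquad\text{for every }\alpha<\alpha_n. \tag{3.4}$$
The function $y_-$ is bounded. By (3.2) and (2.2), admissible functions are therefore bounded in $W^{1,n}(\{t<T+1\})$, and hence in $L^{2n}$ of that set. Thus $\int_G|u|^n\le CM^{-n}$ for $G=\{|u|>M,\ t<T+1\}$.

Let $w=\chi(t)(|u|-M)_+$, where $0\le\chi\le1$ is a fixed cutoff equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Integrating (2.2) over $G$ gives
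$$\|Dw\|_n\le\Big(\frac{1+C_\delta M^{-n}}{1-\delta}\Big)^{1/n}+\frac CM .$$
Choosing $\delta$ small and then $M$ large makes the right side as close to $1$ as we wish, uniformly in $u$. Since $|u|\le M+w$ for $t<T$, Moser's inequality gives (3.4).

If $n\ge3$, then $\alpha_*<\alpha_n$ and $W_k\ge1$. So the $\mathcal E_u$ are bounded in $L^r(\{t<T\})$ for some $r>1$. If $n=2$, the same holds on $\{\epsilon<t<T\}$ for each $\epsilon>0$, because $W_k(\epsilon)>1$.

**Step 3: near $\partial B$ when $n=2$.** Here $y_-=\phi'/\phi$ with $\phi^2=\ell_0W_{k-1}\ge1+t$. For $v=u/\phi$ we have $R_-=\phi^2|Dv|^2$. Therefore
$$\int_Z(1+t)|Dv|^2\le1,\qquad \frac{u^2}{W_k}=\frac{\ell_0}{\ell_k}v^2=(1+O(t^2))v^2\quad(t\to0).$$
For small $\epsilon>0$, let $G=\{\epsilon/2<t<4\epsilon\}$. Write $v=v_0+h$, where $v_0\in W_0^{1,2}(G)$ is extended by zero and $h$ is harmonic in $G$. Put $E=(1+\epsilon/2)\|Dv_0\|_2^2$. The gradients of $v_0$ and $h$ are orthogonal in $L^2(G)$, so
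$$E+\int_{t<4\epsilon}|Dh|^2\le1 .$$

The function $h$ vanishes near $t=0$. Use the mean value property on discs of radius $\epsilon/2$ in the flat cylinder, and then the one-dimensional Poincaré inequality in $t$. On $\{\epsilon<t<2\epsilon\}$ this gives
$$h^2\le C\epsilon^{-2}\int_{t<4\epsilon}h^2\le C(1-E).$$
By Cauchy–Schwarz, $v^2\le C+v_0^2/E$ on this set; the last term is omitted if $v_0=0$. For small $\epsilon$ it follows that, on the same set,
$$u^2/W_k\le(1+\epsilon/2)v^2\le C+v_0^2/\|Dv_0\|_2^2 .$$
The annulus $G$ has area $O(\epsilon)$. Moser's inequality on $G$ thus gives $\int_{\epsilon<t<2\epsilon}\mathcal E_u\,dx\le C\epsilon$. Summing dyadically, $\int_{t<\epsilon}\mathcal E_u\,dx\le C\epsilon$.

**Step 4: finiteness and attainment.** Steps 1–3 prove uniform integrability, and hence finiteness for $\alpha\le\alpha_*$. Since $W_k$ belongs to every $L^q(B)$ with $q<\infty$, admissible functions are also bounded in $L^2(B)$.

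Take an admissible maximizing sequence. By the $W^{1,n}$ bounds of Step 2, a subsequence converges a.e. It then converges in $L^1$ to some $u\in\mathcal K_{V_k}(\Omega)$. By Vitali's theorem the exponential integrals converge, so $u$ is a maximizer.

**Step 5: sharpness.** For large $t$, let $\phi_\pm>0$ solve $\phi_\pm'=y_\pm^{1/(n-1)}\phi_\pm$. Since $z_\pm=O(1/s)$,
$$\frac d{ds}\ln\phi_\pm^n=n-1+z_\pm+O(s^{-2}).$$
We can therefore normalize so that, as $t\to\infty$,
$$\phi_-^n\sim\ell_0^{n-1}W_{k-1},\qquad\phi_+^n\sim\ell_0^{n-1}W_{k-1}\ell_k^2 .$$

Fix a large $t_0$ with $\{|x|\le e^{-t_0}\}\subset\Omega$. Fix a cutoff $0\le\chi\le1$ that vanishes for $t\le t_0$ and equals $1$ for $t\ge t_0+1$. For $T>t_0+1$ and $L\ge\ell_k(T+1)$, put $\zeta=\min\{1,(2-\ell_k/L)_+\}$ and
$$u_T=\chi\phi_+\quad(t\le T),\qquad u_T=\frac{\phi_+(T)}{\phi_-(T)}\,\phi_-\zeta\quad(t\ge T).$$
We estimate the terms of (2.4) as $T\to\infty$.

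* The first term is $(2\gamma^{n-1}\omega+o(1))\ell_k(T)$.
* The integral of $R_+$ does not depend on $T$, since $R_+=0$ for $t_0+1<t<T$.
* By (2.1), the integral of $R_-$ is at most $C_T\int W_{k-1}\dot\zeta^2ds=C_T/L$. Choose $L$ so that this is at most $1$.
* By (3.1), the last two terms are at most
$$C\int_{\ln(1+t_0)}^\infty s^{-3}W_{k-1}\min\{\ell_k,\ell_k(T)\}^2ds .$$
After division by $\ell_k(T)$, the integrand tends to $0$ pointwise and is bounded by the integrable function $s^{-3}W_k$. So these terms are $o(\ell_k(T))$.

Thus $Q_{V_k}(u_T)=(2\gamma^{n-1}\omega+o(1))\ell_k(T)$. Also $u_T\ge\phi_+(T)$ on $Z_T$. The normalized function $\hat u_T\in\mathcal K_{V_k}(\Omega)$ therefore satisfies
$$\alpha_*\hat u_T^{\,n'}\ge(n-o(1))\,T\,W_k(T)^{1/(n-1)}\quad\text{on }Z_T. \tag{3.5}$$
This annulus has volume $ce^{-nT}$, and $W_k(T+1)\sim W_k(T)$. Hence the supremum is infinite for $\alpha>\alpha_*$. ∎

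## 4. Proofs of Theorems 2 and 4

In this section $s=\ln t$, $y_0=(\gamma/t)^{n-1}$, $R_0=R_{y_0}$ and $v=t^{-\gamma}u$. Then $P_{y_0}=\gamma^nt^{-n}$. Put $\Gamma=\gamma^nt^{-n}-P\ge0$. By (2.3) and (2.1),
$$Q_V(u)=\int_Z(R_0+\Gamma|u|^n),\qquad R_0\asymp t^{n-1}|Dv|^n+t|v|^{n-2}|Dv|^2. \tag{4.1}$$

**Proof of Theorem 2(a).** Take $v=\zeta(s/j)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Since $\Gamma=0$, (4.1) gives $Q_V(t^\gamma v)\le C/j$. ∎

**Proof of Theorem 2(b).** Choose an integer $T_0\ge2$ such that $\Gamma$ is not a.e. zero on $Y=(1/T_0,T_0)\times S$. The Poincaré inequality gives
$$\|v\|_{W^{1,n}(Y)}^n\le C\int_Y(|Dv|^n+\Gamma|v|^n)\le C\int_Y(R_0+\Gamma|u|^n). \tag{4.2}$$
The same holds for any larger $T_0$, with a different constant.

*Near the origin.* By (4.2), the trace inequality and (2.3), there is $c_0>0$ with
$$\int_{t<T_0}(|Du|^n-P|u|^n)\ge(y_0(T_0)+c_0)N(T_0).$$
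Let $z=2/(b_0+s)$ and $y_+=y_0(1+z)$, with $b_0>0$ so large that $y_+(T_0)\le y_0(T_0)+c_0$. Since $\dot z+z^2/2=0$, Lemma 5 gives $P_{y_+}\ge P$ for $t\ge T_0$. Apply (2.3) with $y_+$ on $(T_0,T)$ and with $y_0$ on $(T,\infty)$. Adding the three pieces,
$$Q_V(u)\ge\frac{2\gamma^{n-1}N(T)}{T^{n-1}(b_0+\ln T)}+\int_{t>T}R_0\qquad(T\ge T_0). \tag{4.3}$$

Now let $u$ be admissible. We have
$$\frac{b_0+\ln T}{b_0+\ell_1(T)}\le1-\frac1{b_0+\ell_1(T)} .$$
Apply Lemma 6 with $y=y_0$, exactly as in Step 1. For $T\ge T_1$, with $T_1$ independent of $u$, we get
$$\int_{T<t<T+1}\exp\frac{\alpha_*|u|^{n'}}{(b_0+\ell_1)^{1/(n-1)}}\,dx\le Ce^{-n'T/(b_0+\ell_1(T))}.$$
Summing bounds the part $t>T_1$ of the first integral in (b), for every $b\ge b_0$.

*Away from the origin.* We show that for each fixed $T$ there are $c,C>0$ with
$$\int_{t<T}e^{c|u|^{n'}}dx\le C. \tag{4.4}$$
On compact annuli in $B\setminus\{0\}$, this follows from (4.2) and Trudinger's inequality.

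For $|x|\ge1/2$, put $\delta=1-|x|$ and let $B_x$ be the Euclidean ball with centre $x$ and radius $\delta/2$. On $B_x$ we have $t\asymp\delta$, so (4.1) gives $\|\nabla v\|_{L^n(B_x)}\le C\delta^{-\gamma}$.

If $x,x'$ lie on one ray and $1\le\delta'/\delta\le3/2$, the two balls overlap in a fixed proportion. By the scale-invariant Poincaré inequality, the means of $v$ over them differ by at most $C\delta^{-\gamma}$. Move along the ray to $|x|=1/2$, where the mean is bounded by (4.2), and sum the resulting geometric series. The mean of $v$ over $B_x$ is then $O(\delta^{-\gamma})$.

Trudinger's inequality for $\delta^\gamma v$ on the rescaled ball now gives $\int_{B_x}e^{c|u|^{n'}}dx\le C|B_x|$. By Vitali's covering lemma, $\{1/2\le|x|<1\}$ is covered by such balls with finite total volume. This proves (4.4).

Take $T=T_1$ in (4.4) and choose $b\ge b_0$ with $\alpha_*b^{-1/(n-1)}\le c$. The first inequality in (b) follows.

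*The unweighted inequality.* The function $\Psi(r)=r[\ln(e+r)]^{-1/(n-1)}$ is increasing. Where $|u|^{n'}\ge e^{b+1}\ell_0$, we have $\ln(e+|u|^{n'})\ge b+\ell_1$, and the first inequality applies. Elsewhere $\Psi(|u|^{n'})\le\Psi(e^{b+1}\ell_0)$. This bound is $o(t)$ as $t\to\infty$, so $\exp(\alpha_*\Psi(e^{b+1}\ell_0))$ is integrable on $B$. ∎

**Proof of Theorem 2(c).** Use the functions $u_T$ of Step 5 with $k=1$ and $t_0$ large. Since $V\ge V_1-C|x|^{-n}t^{-n-\epsilon}$ near $0$,
$$Q_V(u_T)\le Q_{V_1}(u_T)+C\int_{t_0}^\infty t^{-1-\epsilon}\ell_1^2\,dt= Q_{V_1}(u_T)+O(1).$$
So (3.5) holds for suitable multiples $\hat u_T\in\mathcal K_V$. On $Z_T$, both exponents in (b) are then at least $(n-o(1))T$. Any constant larger than $\alpha_*$ makes the integrals unbounded. ∎

**Proof of Theorem 4.** By density and homogeneity we may assume that $u$ is admissible. Put $w=|v|^{n/2}$. By (4.1), (4.2) and the trace inequality,
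$$\int_S\Big(\int_{\mathbb R}\dot w^2\,ds+w^2\big|_{s=0}\Big)d\theta\le C .$$
The one-dimensional Hardy inequality
$$\frac14\int_{\mathbb R}\frac{w^2}{(1+|s|)^2}\,ds\le\int_{\mathbb R}\dot w^2ds+w(0)^2$$
follows by expanding $\int\big(\dot w-\frac{\operatorname{sgn}s}{2(1+|s|)}w\big)^2ds\ge0$. Since $w^2ds=|u|^nt^{-n}dt$, this proves the first inequality.

For the second, put $U=|u|\ell_0^{-\gamma}\ell_1^{-1/n}$ and $d\nu=dm/(\ell_0\ell_1)$. We must show that $\|U\|_{L^q(\nu)}\le Cq^\gamma$. The first inequality gives $\int U^nd\nu\le C$, and (4.4) handles the region $t<T_0$.

For integers $T\ge T_0$, (4.3) and Lemma 6 give
$$U\le C_1\big(1+E_T^{1/n}f_T\big)\ \text{ on }Z_T,\qquad \sum_TE_T\le1,\qquad\|f_T\|_{L^q(Z_T)}\le Cq^\gamma .$$
Splitting according to whether $U\le2C_1$, we obtain
$$\int_{t>T_0}U^qd\nu\le(2C_1)^{q-n}\int U^nd\nu+(Cq^\gamma)^q\sum_TE_T^{q/n}\le(C'q^\gamma)^q .$$

For optimality, fix a closed ball $\overline{B(x_0,r)}\subset B\setminus\{0\}$ and take $u=\min\{q,\ln_+(r/|x-x_0|)\}$. Then $Q_V(u)\le\omega q$, while $\|U\|_{L^q(\nu)}\ge cq$. ∎

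## 5. Proof of Theorem 3

The upper bound need only be proved for $V=\lambda\mathcal L$. Write $Q=Q_{\lambda\mathcal L}$. By Leray's inequality, $Q(u)\asymp\|\nabla u\|_n^n$.

**Step 1: reduction to one variable.** Following [WY, T], we rearrange with respect to the hyperbolic volume $dv_H=(2/(1-|x|^2))^ndx$. The $n$-energy is conformally invariant. By the hyperbolic Pólya–Szegő inequality [Ba], it does not increase under symmetric decreasing rearrangement. Moreover
$$\mathcal L\,dx=\Big(\frac{\sinh t}t\Big)^ndv_H,\qquad dx=\Big(\frac{1-|x|^2}2\Big)^ndv_H,$$
and both densities decrease with $|x|$. By the Hardy–Littlewood inequality, rearrangement therefore does not increase $Q$ and does not decrease $\int_B(e^{\alpha|u|^{n'}}-1)dx$.

So it suffices to consider $u=u(t)\ge0$ with $u(0)=0$, $u'\in L^n(0,\infty)$ and $Q(u)=1$.

Take $y_\pm=(\beta_\pm/t)^{n-1}$, so that $P_{y_\pm}=\lambda t^{-n}$. Put $g_\pm=\omega R_\pm\ge0$ and $h=\omega\kappa t^{1-n}u^n$. Identities (2.3) and (2.4) extend to the present class by density and Leray's inequality. They give $Q(u)=\int_0^\infty g_-\,dt$ and
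$$1-h(T)=\int_0^Tg_+\,dt+\int_T^\infty g_-\,dt. \tag{5.1}$$
In particular $0\le h\le1$. The integral to be estimated is $\omega J(u)$, where
$$J(u)=\int_0^\infty e^{-H}dt,\qquad H=nt\big(1-h^{1/(n-1)}\big).$$
With $F=t(1-h)$, the binomial series gives
$$n'F\le H\le n'F+nF^2/t. \tag{5.2}$$

**Step 2: finiteness.** We estimate the sublevel sets of $F$, as in the Adams–Garsia proof of Moser's inequality. By (2.1),
$$g_++g_-\ge c\big(|u'-\beta_+u/t|^n+|u'-\beta_-u/t|^n\big)\ge c\,h/t .$$
Suppose that $0<4L\le t_1<t_2$ and $F(t_1),F(t_2)\le L$. Put $\delta=2-h(t_1)-h(t_2)$, so that $\delta\le2L/t_1\le1/2$.

By (5.1), $h\ge1-\delta$ on $[t_1,t_2]$, and $\int_{t_1}^{t_2}(g_++g_-)\,dt\le\delta$. Hence $\ln(t_2/t_1)\le CL/t_1\le C$, which gives $t_2-t_1\le C_1L$. Thus
$$\operatorname{diam}\big(\{F\le L\}\cap[4L,\infty)\big)\le C_1L. \tag{5.3}$$
It follows that $|\{F\le L\}|\le(4+C_1)L$, and so $\int_0^\infty e^{-aF}dt\le C/a$ for every $a>0$. Since $n'>1$, (5.2) yields
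$$J(u)\le C,\qquad\int_{\{F>L\}}e^{-H}dt\le Ce^{-L}. \tag{5.4}$$

**Step 3: sharpness.** Let $u_T=T^\gamma\min\{(t/T)^{\beta_+},(t/T)^{\beta_-}\}$. This lies in $W_0^{1,n}(B)$ because $\beta_-<\gamma<\beta_+$. By (2.4), $Q(u_T)=\omega\kappa$.

If $V/\mathcal L\to\lambda$ at $0$, rescaling $t$ and dominated convergence give $Q_V(u_T)\to\omega\kappa$. Since $u_T^{n'}\ge T$ on a ball of volume $ce^{-nT}$, no exponent above $\alpha(\lambda)$ is possible.

**Step 4: compactness or concentration.** As in Carleson and Chang [CC], we prove attainment by excluding concentration. We will not need the value of the concentration level.

Let $\Sigma=\sup J$ and let $(u_j)$ be a maximizing sequence in the class of Step 1. Along a subsequence, $u_j\to u$ weakly in $W_0^{1,n}$ and locally uniformly in $t$. The integrals of $g_\pm$ over compact subintervals of $(0,\infty)$ are lower semicontinuous under this convergence. So $Q(u)\le1$.

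If $\bigcup_j\{F_j\le L\}$ is bounded for every $L$, then (5.4) and bounded convergence give $J(u)=\Sigma$, and we are done.

Otherwise, by (5.3), there are $L_0$, a subsequence and $T_j\to\infty$ with $F_j(T_j)\le L_0$. We show that this is impossible. By (5.1), $\int_0^{T_j}g_+(u_j)\,dt\to0$. Hence $u'=\beta_+u/t$, that is, $u=at^{\beta_+}$. The bound $h\le1$ forces $u=0$.

Fix a large $M$ and let $I_j=[T_j-M,T_j+M]$. From now on, constants are independent of $M$. Apply (5.3) and (5.4) with $L=M/C_1\geq L_0$. Since $u=0$, the interval $(0,4L)$ contributes at most $1/n$ in the limit. Therefore
$$\Sigma\le\frac1n+Ce^{-M/C_1}+\liminf_j\int_{I_j}e^{-n'F_j}dt. \tag{5.5}$$

By (2.2), (5.1) at $T_j$, and $h_j\le1$, we have $\int_{I_j}|u_j'|^ndt\le CM/T_j$ for large $j$. Since $h_j(T_j)\to1$, it follows that $h_j\to1$ uniformly on $I_j$. So the functions $\beta_j(\tau)=(tu_j'/u_j)(T_j+\tau)$ satisfy $\int_{-M}^M|\beta_j|^nd\tau\le CM$ for large $j$.

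Wherever a function $u$ is positive,
$$g_\pm=\frac ht\,r_\pm\Big(\frac{tu'}u\Big),\qquad r_\pm(\beta)=\frac{|\beta|^n-n\beta_\pm^{n-1}\beta+(n-1)\beta_\pm^n}\kappa\ge0. \tag{5.6}$$
For $\beta\in L^n(-M,M)$ define
$$\Phi_\beta(\tau)=\int_{-M}^\tau r_+(\beta)+\int_\tau^Mr_-(\beta).$$
Then $0\le\Phi_{\beta_j}\le CM$. By (5.1) and (5.6), $F_j(T_j+\tau)\ge(1-o(1))\Phi_{\beta_j}(\tau)$ uniformly for $|\tau|\le M$. Take $\beta=\beta_j$ with $j$ sufficiently large. Then (5.5) gives
$$\Sigma\le\frac1n+Ce^{-M/C_1}+\int_{-M}^Me^{-n'\Phi_\beta}d\tau,\qquad 0\le\Phi_\beta\le CM. \tag{5.7}$$

**Step 5: moving the profile to a finite scale.** Put $\sigma=n'\beta_+-1$. Since $\gamma<\beta_+<1$, we have $0<\sigma<1$. Let $T=M^{4/(1-\sigma)}$. Define $w>0$ by $Q(w)=1$ and
$$\frac{tw'}w=\begin{cases}\beta_+,&t<T-M,\\ \beta(t-T),&|t-T|\le M,\\ \beta_-,&t>T+M.\end{cases}$$
This function belongs to the class of Step 1. Let $g_\pm,h,F,H$ now refer to $w$.

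We have $g_+=0$ for $t<T-M$ and $g_-=0$ for $t>T+M$. By (5.1), (5.6) and $h\le1$,
$$F(T+\tau)\le\frac{T+M}{T-M}\,\Phi_\beta(\tau)\qquad(|\tau|\le M).$$
By (5.2), $H(T+\tau)\le n'\Phi_\beta(\tau)+CM^2/T$. Hence
$$\int_{T-M}^{T+M}e^{-H}dt\ge\int_{-M}^Me^{-n'\Phi_\beta}d\tau-\frac{CM^3}T .$$

For large $M$ we also have $h(T-M)\ge1/2$. For $t<T-M$, the function $h^{1/(n-1)}$ is a multiple of $t^\sigma$, so it is at least $\frac12(t/T)^\sigma$. Using $e^{-H}\ge e^{-nt}(1+nth^{1/(n-1)})$, we obtain
$$\int_0^{T-M}e^{-H}dt\ge\frac1n-e^{-n(T-M)}+cT^{-\sigma}.$$

Add the last two integral estimates and use (5.7):
$$J(w)\ge\Sigma+cT^{-\sigma}-\frac{CM^3}T-Ce^{-M/C_1}-e^{-n(T-M)} .$$
Now $M^3/T=T^{-\sigma}/M$, and both exponential terms are $o(T^{-\sigma})$ as $M\to\infty$. Thus $J(w)>\Sigma$ for large $M$, a contradiction. So concentration does not occur, and $u$ is a maximizer. ∎
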